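\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Ideal}{\operatorname{Ideal}}

\title[A short proof of ideal separation]{A short proof of ideal separation for reduced crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a discrete group $G$ act on a C*-algebra $A$. Sierakowski proved that $A$ separates the ideals in $A\rtimes_r G$ when the action is exact and has the residual Rokhlin* property. We prove this theorem by passing to the quotient by a given ideal and compressing by one projection. The same computation handles essentially free actions. No assumption of separability, unitality or countability is made.
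\end{abstract}
\maketitle

Let $(A,G)$ be a C*-dynamical system with $G$ discrete. One says that $A$ \emph{separates the ideals} in $A\rtimes_r G$ if each ideal $J$ of the reduced crossed product is determined by $J\cap A$. The purpose of this note is to give a short proof of the main theorem of Sierakowski's paper \cite[Theorem 2.5]{Sie}: \emph{if the action is exact and has the residual Rokhlin* property, then $A$ separates the ideals in $A\rtimes_r G$.} The residual Rokhlin* property, the ideas for which are credited in \cite{Sie} to Kirchberg, asks for a tower of orthogonal projections in the bidual of the sequence algebra of each equivariant quotient of $A$ (Definition \ref{def:rokhlin}).

The original proof, which is the only one we know of in this generality, has two stages. The first reduces the theorem to the residual intersection property \cite[Theorem 1.10]{Sie}. The second shows that a covariant representation which is faithful on $A$ weakly contains the regular representation. For this, the tower is used to build a normal covariant copy of $l_\infty(G)$. The structure theorem for such representations, the commutation theorem for tensor products and Fell's absorption principle then identify the norm on the crossed product of its relative commutant \cite[Lemma 2.4]{Sie}.

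Other criteria for the intersection property start from different hypotheses. Elliott \cite{Ell}, Kishimoto \cite{Kis} and Olesen and Pedersen \cite{OlePed} used outerness conditions, and Archbold and Spielberg \cite{ArcSpi} used topological freeness. More recent approaches go through injective envelopes and pseudo-expectations \cite{KenSch, KwaMey1, Zar}. To apply any of these, one must first derive the relevant hypothesis from the Rokhlin* property. For separable $A$ this route is taken at the end of \cite{Sie}, by way of proper outerness and \cite{OlePed}.

Our proof needs none of these results. Let $E$ be the canonical conditional expectation, let $\pi$ be the quotient map by an ideal $J$, and let $p$ be a projection in the tower for $A/(J\cap A)$. A one-line calculation gives
$$p\,\pi(x)\,p=\pi(E(x))\,p,\qquad x\in A\rtimes_r G.$$
The left side is zero for $x\in J$. Letting $p$ run through the tower we get $E(J)\subseteq J$, and for an exact action this forces $J=(J\cap A)\rtimes_r G$.

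The ingredients have precedents. Cutting down to remove off-diagonal coefficients is the classical method of \cite{Ell, Kis, OlePed}. The closest argument to ours is the proof of \cite[Theorem 1.25]{Sie} for finite groups with the Rokhlin property, where the compressions of $x$ are added up to produce $E(x)$ inside the ideal generated by $x$; see also \cite[Section 2]{PasPhi} for actions of $\mathbb Z$. The embedding of biduals that we use already occurs in the proof of \cite[Theorem 2.5]{Sie}. What we add is the observation that, after dividing by $J$, each compression can be used on its own. The tower never has to be summed, and the representation that it carries never has to be identified.

The whole proof consists of Lemma \ref{lem:exact}, Lemma \ref{lem:corner} and the few lines following Theorem \ref{thm:main}. We also prove the two principal results of the first part of \cite{Sie}, namely the characterization of ideal separation (Theorem \ref{thm:char}) and the criterion of essential freeness (Corollary \ref{cor:free}). Neither is used for the main theorem.

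\section{The conditional expectation}

\subsection{Notation}
Throughout, $G$ is a discrete group with unit $e$, acting on a C*-algebra $A$ by $(t,a)\mapsto t.a$. By an ideal we mean a closed two-sided ideal, and $\Ideal[x]$ is the ideal of $A\rtimes_r G$ generated by $x$. We use only the basic properties of reduced crossed products, cf.\ \cite[Section 4.1]{BroOza}, which we now list.

The multiplier algebra $\M(A\rtimes_r G)$ contains unitaries $u_t$ with $u_ta=(t.a)u_t$, and the elements $au_t$ ($a\in A$, $t\in G$) span a dense subspace of $A\rtimes_r G$. The conditional expectation $E\colon A\rtimes_r G\to A$ is given by $E(a)=a$ and $E(au_t)=0$ for $t\neq e$. It is faithful: $E(x^*x)=0$ implies $x=0$.

An invariant ideal $I$ of $A$ generates the ideal $I\rtimes_r G$ of $A\rtimes_r G$. It also induces a surjective $*$-homomorphism
$$\rho_I\colon A\rtimes_r G\to (A/I)\rtimes_r G,\qquad au_t\mapsto (a+I)u_t.$$
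We have $I\rtimes_r G\subseteq\ker\rho_I$, and both of these ideals meet $A$ in $I$. Writing $E_{A/I}$ for the conditional expectation of $(A/I)\rtimes_r G$, we have
\begin{equation}\label{eq:natural}
E_{A/I}(\rho_I(x))=E(x)+I,\qquad x\in A\rtimes_r G.
\end{equation}
If $J$ is an ideal of $A\rtimes_r G$, then $J\cap A$ is invariant and $(J\cap A)\rtimes_r G\subseteq J$.

\subsection{Ideals preserved by $E$}
Following \cite[Definition 1.2]{Sie}, the action is called \emph{exact} if $\ker\rho_I=I\rtimes_r G$ for all invariant ideals $I$. Exactness enters our proof only through the next, well known, observation.

\begin{lemma}\label{lem:exact}
Suppose the action is exact. If an ideal $J$ of $A\rtimes_r G$ satisfies $E(J)\subseteq J$, then $J=(J\cap A)\rtimes_r G$.
\end{lemma}
\begin{proof}
Put $I:=J\cap A$. For $x\in J$ we have $E(x^*x)\in I$, so $\rho_I(x)=0$ by \eqref{eq:natural} and the faithfulness of $E_{A/I}$. Hence $J\subseteq\ker\rho_I=I\rtimes_r G\subseteq J$.
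\end{proof}

\subsection{The residual intersection property}
The action has the \emph{residual intersection property} if, for each invariant ideal $I$, the only ideal $L$ of $(A/I)\rtimes_r G$ with $L\cap (A/I)=0$ is $L=0$. The following theorem is included for completeness. Its proof condenses known arguments, cf.\ \cite{Sie}, \cite[Theorem 3.2]{GioSie} and \cite[Proposition 4.26]{KwaMey2}.

\begin{theorem}[{Sierakowski, \cite[Theorem 1.10]{Sie}}]\label{thm:char}
For a C*-dynamical system $(A,G)$ with $G$ discrete, the conditions below are equivalent.
\begin{itemize}
\item[(i)] $A$ separates the ideals in $A\rtimes_r G$.
\item[(ii)] The action is exact, and $E(x)\in\Ideal[x]$ for all positive $x\in A\rtimes_r G$.
\item[(iii)] The action is exact and has the residual intersection property.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)\Rightarrow(iii)$ Let $I$ be an invariant ideal and let $L$ be an ideal of $(A/I)\rtimes_r G$ with $L\cap(A/I)=0$. Then $\rho_I^{-1}(L)$ meets $A$ in $I$, so $\rho_I^{-1}(L)=I\rtimes_r G$. Applying $\rho_I$ shows that $L=0$, and the case $L=0$ of the equality is exactness.

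$(iii)\Rightarrow(ii)$ Put $J:=\Ideal[x]$ and $I:=J\cap A$. Exactness gives $\ker\rho_I\subseteq J$, so any $a\in A$ with $\rho_I(a)\in\rho_I(J)$ lies in $J\cap A=I$. Thus $\rho_I(J)\cap(A/I)=0$, whence $\rho_I(J)=0$. By \eqref{eq:natural}, $E(x)\in I\subseteq J$.

$(ii)\Rightarrow(i)$ An ideal $J$ is spanned by its positive elements, so $E(J)\subseteq J$. Apply Lemma \ref{lem:exact}.
\end{proof}

\section{The residual Rokhlin* property}

For a C*-algebra $D$ put $D_\infty:=l^\infty(D)/c_0(D)$. Using constant sequences we regard $D\subseteq D_\infty\subseteq (D_\infty)^{**}$. An action on $D$ extends entrywise to $D_\infty$, and then to an action on $(D_\infty)^{**}$ by weak*-continuous automorphisms.

Recall that a C*-algebra is weak*-dense in its bidual, where multiplication is separately weak*-continuous. Recall also that an inclusion $C_1\subseteq C_2$ of C*-algebras extends to a weak*-continuous $*$-homomorphism $C_1^{**}\to C_2^{**}$, which is injective by the Hahn--Banach theorem. We treat this map as an inclusion, in general a non-unital one.

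\begin{definition}[{Sierakowski, \cite[Definition 2.1]{Sie}}]\label{def:rokhlin}
An action of $G$ on $D$ has the \emph{Rokhlin* property} if some projection $p\in D'\cap(D_\infty)^{**}$ satisfies
\begin{itemize}
\item[$(i)$] $p\,(t.p)=0$ for all $t\neq e$;
\item[$(ii)$] if $d\in D$ and $d\,(s.p)=0$ for all $s\in G$, then $d=0$.
\end{itemize}
The action on $A$ has the \emph{residual Rokhlin* property} if the action on $A/I$ has the Rokhlin* property for each invariant ideal $I$.
\end{definition}

The key step uses only condition $(i)$.

\begin{lemma}\label{lem:corner}
Let $J$ be an ideal of $A\rtimes_r G$, and put $I:=J\cap A$ and $D:=A/I$. If $p\in D'\cap(D_\infty)^{**}$ is a projection with $p\,(t.p)=0$ for all $t\neq e$, then
$$(E(x)+I)\,p=0,\qquad x\in J.$$
\end{lemma}
\begin{proof}
Being an ideal of an ideal, $J$ is an ideal of $\M(A\rtimes_r G)$. Let $\pi$ be the quotient map onto $B:=\M(A\rtimes_r G)/J$. The kernel of $\pi|_A$ is $I$, so we may identify $D$ with $\pi(A)\subseteq B$. Then $D_\infty\subseteq B_\infty$ and $(D_\infty)^{**}\subseteq(B_\infty)^{**}$. We calculate in $(B_\infty)^{**}$, which contains both $B$ and $p$.

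The relation $\pi(u_t)\,d=(t.d)\,\pi(u_t)$ holds for $d\in D$. It therefore holds for $d\in D_\infty$, entry by entry, and for $d\in (D_\infty)^{**}$, by weak*-continuity. Taking $d=p$ we get, for $a\in A$ and $t\in G$,
$$p\,\pi(au_t)\,p=\pi(a)\,p\,(t.p)\,\pi(u_t)=
\begin{cases}\pi(a)\,p, & t=e,\\ 0, & t\neq e.\end{cases}$$
By linearity and norm continuity,
\begin{equation}\label{eq:corner}
p\,\pi(x)\,p=\pi(E(x))\,p,\qquad x\in A\rtimes_r G.
\end{equation}
For $x\in J$ the left side is zero.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 2.5]{Sie}}]\label{thm:main}
Let $(A,G)$ be a C*-dynamical system with $G$ discrete, and assume the residual Rokhlin* property. Then $E(J)\subseteq J$ for every ideal $J$ of $A\rtimes_r G$. If the action is also exact, then $A$ separates the ideals in $A\rtimes_r G$.
\end{theorem}
\begin{proof}
Let $x\in J$, put $I:=J\cap A$, and choose $p$ for $D:=A/I$ as in Definition \ref{def:rokhlin}. Each translate $s.p$ commutes with $s.D=D$ and is orthogonal to $t.(s.p)$ for $t\neq e$. Lemma \ref{lem:corner} thus gives $(E(x)+I)(s.p)=0$ for all $s\in G$, and condition $(ii)$ yields $E(x)\in I\subseteq J$. If the action is exact, then $J=(J\cap A)\rtimes_r G$ by Lemma \ref{lem:exact}, so $J$ is determined by $J\cap A$.
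\end{proof}

\subsection{Essentially free actions}
The group acts on the spectrum $\widehat A$ by $(t.\sigma)(a):=\sigma(t^{-1}.a)$. This action is \emph{essentially free} if each closed invariant subset of $\widehat A$ has a dense set of points with trivial isotropy.

The next result is deduced in \cite{Sie} from the theorem of Archbold and Spielberg \cite[Theorem 1]{ArcSpi}. We obtain it from Lemma \ref{lem:corner}, with the central projections used in the proof of \cite[Theorem 2.11]{Sie}. The \emph{central cover} of an irreducible representation $\sigma$ of $D$ is the central projection $z_\sigma\in D^{**}$ for which the normal extension of $\sigma$ has kernel $(1-z_\sigma)D^{**}$. Inequivalent irreducible representations have orthogonal central covers, cf.\ \cite[Sections 3.8 and 3.13]{Ped}.

\begin{corollary}[{cf.\ \cite[Theorem 1.16]{Sie}}]\label{cor:free}
Let $(A,G)$ be a C*-dynamical system with $G$ discrete. If $G$ acts exactly on $A$ and essentially freely on $\widehat A$, then $A$ separates the ideals in $A\rtimes_r G$.
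\end{corollary}
\begin{proof}
Let $J$ be an ideal, $x\in J$, $I:=J\cap A$ and $D:=A/I$. Identify $\widehat D$ with the closed invariant subset of $\widehat A$ given by the representations that vanish on $I$. If $[\sigma]\in\widehat D$ has trivial isotropy, then $z_\sigma$ is orthogonal to $t.z_\sigma=z_{t.\sigma}$ for all $t\neq e$. The inclusion $D^{**}\subseteq(D_\infty)^{**}$ is equivariant, so Lemma \ref{lem:corner} applies to $p=z_\sigma$ and gives $\sigma(E(x)+I)=0$. The set of $[\sigma]\in\widehat D$ satisfying this equation is therefore dense. It is also closed, so it is all of $\widehat D$. Hence $E(x)\in I\subseteq J$, and Lemma \ref{lem:exact} applies.
\end{proof}

\subsection{Further remarks}

\begin{remark}
Lemma \ref{lem:corner} and its proof remain valid for the full crossed product $A\rtimes G$, with $E$ replaced by $E\circ\lambda$, where $\lambda\colon A\rtimes G\to A\rtimes_r G$ is the canonical surjection. Suppose that the action on $A$ has the Rokhlin* property and that $J$ is an ideal of $A\rtimes G$ with $J\cap A=0$. Applying the lemma to the translates of $p$ gives $E(\lambda(J))=0$, and so $\lambda(J)=0$ because $E$ is faithful. In other words, a representation of $A\rtimes G$ which is faithful on $A$ weakly contains the regular representation. Thus the intermediate statement in the original proof also follows from \eqref{eq:corner}.
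\end{remark}

\begin{remark}
In Theorem \ref{thm:main} the projections need not be the translates of a single one. The proof works as soon as, for each invariant ideal $I$ and each non-zero $d\in A/I$, there is a projection $p\in (A/I)'\cap((A/I)_\infty)^{**}$ with $dp\neq0$ and $p\,(t.p)=0$ for all $t\neq e$.
\end{remark}

\end{document}
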